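\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\gS}{\Sigma}
\newcommand{\gL}{\Lambda}
\newcommand{\gD}{\Delta}
\newcommand{\gO}{\Omega}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\down}[1]{{\scriptstyle #1}\downarrow\phantom{\scriptstyle #1}}
\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of\\[0.7ex] Riemann-Roch for Tensor Powers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

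Let $Y$ be a noetherian scheme with the resolution property (every
coherent module is a quotient of a vector bundle), let $f:X\ra Y$ be a
projective local complete intersection morphism, and let $l\ge 1$. The
$l$-th tensor power of a vector bundle is a representation of the
symmetric group $\gS_l$. In \cite{Ko}, K\"ock extends this construction
to operations
\[\tau^l: K_q(X)\ra K_q(\gS_l,X),\quad q\ge 0,\]
and his main theorem compares $\tau^l\circ f_*$ with $f_*\circ\tau^l$.
We give a short proof of that theorem.

Let $\cO_X[I_l]$ be the permutation representation of rank $l$, and let
$\cH$ be the kernel of the sum $\cO_X[I_l]\ra\cO_X$. For a vector bundle
$\cF$ on $X$, put
\[\Theta(\cF):=\lambda_{-1}(\cF\otimes\cH)
=\sum_{j\ge 0}(-1)^j[\gL^j(\cF\otimes\cH)]\in K_0(\gS_l,X).\]
Let $I$ be the ideal generated by the classes $[\gL^j(\cO_X[I_l])]$,
$0<j<l$, and put
\[A_q(X):=K_q(\gS_l,X)[l^{-1}]\,/\,I K_q(\gS_l,X)[l^{-1}].\]
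We keep the letters which the following theorems have in \cite{Ko}. The
first is a step towards the second, which is the main theorem.

{\bf Theorem B} (Closed immersions). If $f$ is a regular closed immersion
and $\cC$ is its conormal sheaf, this square is commutative for every
$q\ge 0$:
\[\begin{array}{ccc}
K_q(X)&\xrightarrow{\ \Theta(\cC)\cdot\tau^l\ }&K_q(\gS_l,X)\\[1.5ex]
\down{f_*}&&\down{f_*}\\[1.5ex]
K_q(Y)&\xrightarrow{\quad\tau^l\quad}&K_q(\gS_l,Y).
\end{array}\]

{\bf Theorem D} (General $f$). The class $\Theta$ extends to a
homomorphism $K_0(X)\ra A_0(X)^\times$. If $T_f^\vee\in K_0(X)$ is the
virtual cotangent bundle of $f$, this square is commutative for every
$q\ge 0$:
\[\begin{array}{ccc}
K_q(X)&\xrightarrow{\ \Theta(T_f^\vee)^{-1}\cdot\tau^l\ }&A_q(X)\\[1.5ex]
\down{f_*}&&\down{f_*}\\[1.5ex]
K_q(Y)&\xrightarrow{\quad\tau^l\quad}&A_q(Y).
\end{array}\]

Restriction to the cyclic group $C_l\subseteq\gS_l$ gives Theorem 4.2 of
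\cite{Ko}, for all $l$ and $q$ (see Remark 3.3). Our statements are
stronger than the original ones in two respects. Theorem D holds for
$\gS_l$ and not only for $C_l$. Moreover, both theorems are unconditional
for $q\ge 1$. In \cite{Ko}, Theorem B for $q\ge1$ assumes a conjecture on
shuffle products, and Theorem D for $q\ge 1$ assumes this conjecture, or
smoothness of $f$, or a relation between $\tau^l$ and the Adams operation
$\psi^l$.

The proof has three steps. In section 1, we show that $\tau^l$ is
multiplicative. This is evident when one factor is a vector bundle, and
it follows in general because a polynomial which vanishes on the natural
numbers vanishes at $-1$. This observation makes shuffle products
unnecessary. In section 2, a Koszul complex gives Theorem B for sections
of projective bundles, and deformation gives it in general. In section 3,
we apply $\tau^l$ to the Koszul complex of the diagonal of a projective
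bundle of rank $r$. This yields $r$ generators of a free module of rank
$r$, and the formula for the bundle follows by comparing coefficients.
Section 4 is not needed for Theorem D. It contains brief proofs of the
two remaining Theorems A and C of \cite{Ko}.

Two routes to Theorem D appear in \cite{Ko}. One follows an idea of Nori.
It needs a K\"unneth formula and a localization formula on $X^l$, which
take up sections 2 and 3 of that paper. The other is restricted to prime
$l$; it compares $\tau^l$ with $\psi^l$ and quotes the
Adams-Riemann-Roch theorem \cite{FL}. Our proof of Theorem D uses none of
these results, and no other Riemann-Roch theorem. For $q=0$, a second
proof of Theorem B, by a computation of Tor-modules, is given in section
5 of \cite{KoKos}.

Several of our ingredients are borrowed. Extrapolation of polynomial maps
on Grothendieck groups goes back to Dold \cite{Do} and Joukhovitski
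\cite{Jo}, and tensor powers of complexes to Atiyah \cite{At}. Section 2
follows the classical method of \cite{BFM} and \cite{FL}, as does
\cite{Ko}. The resolution of the diagonal is Beilinson's \cite{Be}. The
idea that the diagonal determines the push-forward for projective space
is taken from D\'eglise \cite{De} and Navarro \cite{Na}. The latter uses
it to shorten Panin's proof of Riemann-Roch for smooth varieties over a
field (see \cite{NN} for Adams operations). The non-degeneracy of the
diagonal class, which is a separate lemma in \cite{Na}, is automatic in
our argument. To our knowledge, the new points are the proof of
Proposition 1.1 for higher $K$-groups, the argument for arbitrary $l$ in
Lemma 3.1(a), and the resulting direct route to Theorem D.

{\bf Notations}. Unless stated otherwise, schemes are noetherian and have
the resolution property; this property is inherited along projective
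morphisms. Ranks are taken to be constant, as we may treat connected
components separately. We write $\PP(\cE)={\rm Proj}\,{\rm Sym}(\cE)$,
and a projective morphism is a closed immersion into some $\PP(\cE)$
followed by the projection. The $K$-groups of the category
$\cP(\gS_n,X)$ of $\gS_n$-vector bundles are $K_q(\gS_n,X)$. In sections
1 to 3, groups act trivially on all schemes. We use the following
standard facts, the first two both with and without a group.

(K1) For a projective local complete intersection morphism $f$, the
functor $Rf_*$ induces a push-forward $f_*$ on $K$-groups. It is
functorial, commutes with Tor-independent base change, and satisfies
$f_*(f^*(a)\cdot b)=a\cdot f_*(b)$ if $a$ or $b$ has degree $0$. (See
\cite{TT}, 3.16--3.18. The quasi-isomorphisms used there are canonical,
hence equivariant; see also section 2 of \cite{KoARR}.)

(K2) Let $p:\PP(\cE)\ra Y$ with $\cE$ of rank $r\ge1$. Every element of
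$K_q(\gS_l,\PP(\cE))$ is uniquely a sum
$\sum_{j=0}^{r-1}[\cO(-j)]\cdot p^*(y_j)$ with $y_j\in K_q(\gS_l,Y)$, and
$p_*$ maps it to $y_0$ (\cite{Q}, \S 8, and \cite{Th}, Theorem 3.1).

(K3) A class in $K_0(X)$ which vanishes on an open subset $U$ comes from
the Grothendieck group of perfect complexes supported on $X\setminus U$
(\cite{TT}, Theorem 5.1).

\section*{\S 1 Two Identities for Tensor Power Operations}

Let $X$ be a scheme. We recall the definition of $\tau^l$ and then
compute its values on products and on Koszul classes.

The cross product
$\cF\times\cG:=\Ind_{\gS_m\times\gS_n}^{\gS_{m+n}}(\cF\otimes\cG)$ makes
$R:=\prod_{n\ge0}K_0(\gS_n,X)$ a commutative ring. For $q=0$, the
operation $\tau^l$ is the $l$-th component of the homomorphism
\[\tau:K_0(X)\ra R^\times,\quad[\cE]\mapsto([\cE^{\otimes n}])_{n\ge0}.\]
For general $q$, it is defined by applying Grayson's construction
(\cite{Gr}, section 7; see also \cite{KZ}) to the categories
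$\cP(\gS_n,X)$, the cross product, and the functors which map a chain of
subbundles $\cF_1\subseteq\ldots\subseteq\cF_n$ to
\begin{equation}\label{chain}
\sum_{\sigma\in\gS_n}\cF_{\sigma(1)}\otimes\ldots\otimes\cF_{\sigma(n)}
\ \subseteq\ \cF_n^{\otimes n}.
\end{equation}
This construction produces a pointed map of $K$-theory spaces, and it
does so by evaluating the given functors on subquotients of a simplex.
It is therefore {\em natural}: if exact functors $\Phi_n$ between two
such systems of categories respect the cross product, the functors
(\ref{chain}) and the canonical maps between them, then
$\tau^l\circ\Phi_1=\Phi_l\circ\tau^l$ on $K$-groups. We need only three
immediate consequences of this definition.

(T1) For $q\ge1$, the map $\tau^l$ is additive.\\
(T2) The map $\tau^l$ commutes with pull-backs.\\
(T3) $\tau^l([\cE]\cdot y)=[\cE^{\otimes l}]\cdot\tau^l(y)$ for every
vector bundle $\cE$ and every $y\in K_q(X)$.

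Indeed, a pointed map induces a homomorphism on $\pi_q$ for $q\ge1$, and
(T2) is naturality for pull-back functors. Property (T3) is naturality
for $\Phi_n=\cE^{\otimes n}\otimes-$. These functors respect the cross
product by Frobenius reciprocity. They respect (\ref{chain}) and the
canonical maps, which consist of inclusions, projections and
permutations of factors, by means of the equivariant isomorphism
$(\cE\otimes\cF)^{\otimes n}\cong\cE^{\otimes n}\otimes\cF^{\otimes n}$.

{\bf Proposition 1.1}. For all $x\in K_0(X)$ and $y\in K_q(X)$, we have
\[\tau^l(x\cdot y)=\tau^l(x)\cdot\tau^l(y).\]

{\bf Proof}. Call a map $\phi$ from $\ZZ$ to an abelian group polynomial
if some iterate of the difference operator
$\phi\mapsto\phi(\cdot+1)-\phi$ kills it. By induction on the number of
iterations, a polynomial map which vanishes for all $n\ge0$ is zero.

For $z,z'\in K_q(X)$, the map $n\mapsto\tau^l(z+nz')$ is polynomial. If
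$q\ge1$, this follows from (T1). If $q=0$, the $(l+1)$-th difference of
$n\mapsto\tau(z+nz')$ is $\tau(z+nz')\times(\tau(z')-1)^{\times(l+1)}$,
whose $l$-th component is zero.

Write $x=[\cE]-[\cF]$ and put $x_n:=[\cE]+n[\cF]$. The map
$n\mapsto\tau^l(x_n\cdot y)-\tau^l(x_n)\cdot\tau^l(y)$ is polynomial, and
it vanishes for $n\ge0$ by (T3). Hence it vanishes at $n=-1$.

The next identity is Corollary 1.11 in \cite{Ko}; the proof given here is
more direct.

{\bf Proposition 1.2}. For every vector bundle $\cF$ on $X$, we have
\[\tau^l(\lambda_{-1}(\cF))=\lambda_{-1}(\cF)\cdot\Theta(\cF).\]

{\bf Proof}. For a bounded graded vector bundle $\cK$, let $\gS_n$ act on
$\cK^{\otimes n}$ with the Koszul sign rule. Put
$t(\cK):=(\chi(\cK^{\otimes n}))_{n\ge0}\in R$, where $\chi$ is the
alternating sum of the components. Expanding $(\cK\oplus\cK')^{\otimes n}$
gives $t(\cK\oplus\cK')=t(\cK)\times t(\cK')$. For a vector bundle $\cE$,
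we have $t(\cE[0])=\tau([\cE])$. Furthermore,
$t(\cE[k]\oplus\cE[k+1])=1$, because $\cE[k]\oplus\cE[k+1]$ underlies a
contractible complex, whose positive tensor powers are exact. It follows
that $t(\cK)=\tau(\chi(\cK))$ for all $\cK$.

Now take $\cK=\gL^\bullet(\cF)$. Then
$\cK^{\otimes l}\cong\gL^\bullet(\cF\otimes\cO_X[I_l])$ equivariantly, so
$\tau^l(\lambda_{-1}(\cF))=\lambda_{-1}(\cF\otimes\cO_X[I_l])$. This is
the assertion, since $\lambda_{-1}$ is multiplicative on the exact
sequence $0\ra\cF\otimes\cH\ra\cF\otimes\cO_X[I_l]\ra\cF\ra0$.

\section*{\S 2 The Formula for Closed Immersions}

Let $i:X\hookrightarrow Z$ be a regular closed immersion with conormal
sheaf $\cC$. To prove Theorem B, we have to show that
\[\delta_i(x):=\tau^l(i_*(x))-i_*(\Theta(\cC)\cdot\tau^l(x))
\in K_q(\gS_l,Z)\]
is zero for all $x\in K_q(X)$.

{\bf Lemma 2.1}. Let $i$ be the section of a projective bundle
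$p:\PP(\cE)\ra X$ given by a subbundle $\cN\subseteq\cE$ with invertible
quotient, and put $\cW:=p^*(\cN)(-1)$. Then $i_*(1)=\lambda_{-1}(\cW)$,
$\cC\cong i^*(\cW)$, and $\delta_i=0$.

{\bf Proof}. Locally on $X$, there is a basis $T_0,\ldots,T_n$ of $\cE$
such that $T_1,\ldots,T_n$ is a basis of $\cN$, and $i$ is the point
$T_1=\ldots=T_n=0$. So the Koszul complex of the canonical map
$\cW\ra\cO$ resolves $i_*(\cO_X)$, which gives the first two assertions.
Put $y:=p^*(x)$, so that $x=i^*(y)$. Propositions 1.1 and 1.2, the
projection formula and (T2) give
\[\tau^l(i_*(x))=\tau^l(\lambda_{-1}(\cW)\cdot y)
=i_*(1)\cdot\Theta(\cW)\cdot\tau^l(y)=i_*(\Theta(\cC)\cdot\tau^l(x)).\]

{\bf Proof of Theorem B}. Let $M$ be the blow-up of $\PP^1_Z$ along
$X\times\{\infty\}$. Its geometry is as follows (\cite{FL}, Chapter IV,
\S\S 4, 5). The projection $\pi:M\ra Z$ is a projective local complete
intersection morphism. The fibre of $M\ra\PP^1$ over $0$ is a Cartier
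divisor $j:Z\hookrightarrow M$ with $\pi\circ j={\rm id}$. The fibre over
$\infty$ is a sum of two effective Cartier divisors,
$D=\PP(\cC\oplus\cO_X)$ and $D'$. The embedding of $\PP^1_X$ into
$\PP^1_Z$ lifts to a regular closed immersion
$F:\PP^1_X\hookrightarrow M$. The base changes of $F$ to $Z$, $D$ and
$D'$ are $i$, the zero section $X\hookrightarrow D$, and
$\emptyset\hookrightarrow D'$. They are Tor-independent, because the
three divisors cut out Cartier divisors on $\PP^1_X$.

Let $\tilde x\in K_q(\PP^1_X)$ be the pull-back of $x$, and put
$d:=\delta_F(\tilde x)$. By (K1), (T2) and Lemma 2.1, we have
\[j^*(d)=\delta_i(x),\qquad d|_D=0,\qquad d|_{D'}=0.\]
Restricting to an effective Cartier divisor $E$ and pushing forward again
is multiplication by $1-[\cO(-E)]$. Hence $d$ is fixed by $[\cO(-D)]$ and
by $[\cO(-D')]$. It is then fixed by their product $[\cO(-Z)]$, so that
$j_*j^*(d)=0$. Applying $\pi_*$ gives $\delta_i(x)=0$.

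\section*{\S 3 The Formula for Projective Morphisms}

In this section we prove Theorem D. By the projection formula,
pull-backs and push-forwards pass to the groups $A_q$, and (K1) and (K2)
remain valid for them.

{\bf Lemma 3.1}.\\
(a) The map $\tau^l:K_0(X)\ra A_0(X)$ is a ring homomorphism.\\
(b) For every vector bundle $\cF$, the class $\Theta(\cF)$ is a unit in
$A_0(X)$. Hence $\Theta$, being multiplicative on exact sequences,
extends to a homomorphism $K_0(X)\ra A_0(X)^\times$.

{\bf Proof}. For $0<j<l$, we have
$[\gL^j(\cH)]+[\gL^{j-1}(\cH)]=[\gL^j(\cO_X[I_l])]\in I$. So
$[\gL^j(\cH)]=(-1)^j$ in $A_0(X)$ for $0\le j<l$. For a line bundle $\cL$
this gives
\begin{equation}\label{line}
\Theta(\cL)=1+[\cL]+\ldots+[\cL]^{l-1}\quad\mbox{in}\quad A_0(X).
\end{equation}
In particular, $\lambda_{-1}(\cH)=l$ is a unit in $A_0(X)$.

(a) Let $0<k<l$. The sum of the first $k$ coordinates is a
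$(\gS_k\times\gS_{l-k})$-invariant surjection $\cH\ra\cO_X$. As
$\lambda_{-1}(\cO_X)=0$, the class $\lambda_{-1}(\cH)$ restricts to zero
on $\gS_k\times\gS_{l-k}$. By Frobenius reciprocity, it annihilates every
class induced from this subgroup, and so all such classes vanish in
$A_0(X)$. Since $\tau^l(x+x')-\tau^l(x)-\tau^l(x')$ is a sum of such
classes, $\tau^l$ is additive. It is multiplicative by Proposition 1.1.

(b) Let $X'$ be the flag bundle of $\cF$. By (K2), $A_0(X')$ is a free
$A_0(X)$-module of finite positive rank. Taking determinants, we see that
an element of $A_0(X)$ is a unit if it becomes one in $A_0(X')$. We may
therefore assume that $\cF$ is a line bundle $\cL$. By (\ref{line}), it
suffices to show that $[\cL]-1$ is nilpotent in $K_0(X)$. Cover $X$ by
open sets $U_1,\ldots,U_m$ on which $\cL$ is trivial. By (K3), the class
$[\cL]-1$ lifts to a class supported on $X\setminus U_k$, for each $k$.
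The product of these $m$ lifts has empty support, so $([\cL]-1)^m=0$.

{\bf Proposition 3.2}. Let $p:\PP:=\PP(\cE)\ra Y$ be a projective bundle,
$\gO:=\gO_{\PP/Y}$ and $u:=\Theta(\gO)$. For all $x\in K_q(\PP)$, we have
\[\tau^l(p_*(x))=p_*(u^{-1}\cdot\tau^l(x))\quad\mbox{in}\quad A_q(Y).\]

{\bf Proof}. Let $r\ge 1$ be the rank of $\cE$. The diagonal $\gD$ is the
section of the projective bundle $\pr_2:\PP\times_Y\PP\ra\PP$ given by
the subbundle $\gO(1)\subseteq p^*(\cE)$. So Lemma 2.1 applies with
$\cW=\cO(-1)\boxtimes\gO(1)$ and $\cC=\gO$. Its first assertion says that
\[\gD_*(1)=\sum_{j=0}^{r-1}a_j\boxtimes b_j,\qquad
a_j:=[\cO(-j)],\quad b_j:=(-1)^j[\gL^j(\gO(1))].\]
Its last assertion and Lemma 3.1(a) give
\[\gD_*(u)=\tau^l(\gD_*(1))=\sum_{j=0}^{r-1}\tau^l(a_j)\boxtimes\tau^l(b_j)
\quad\mbox{in}\quad A_0(\PP\times_Y\PP).\]
Let $z\in A_0(\PP)$. We multiply by $\pr_2^*(u^{-1}z)$ and push forward
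along $\pr_1$. By (K1), the result is
\begin{equation}\label{dual}
z=\sum_{j=0}^{r-1}\tau^l(a_j)\cdot
p^*p_*\left(u^{-1}\cdot\tau^l(b_j)\cdot z\right).
\end{equation}
Thus the $r$ elements $\tau^l(a_j)$ generate the $A_0(Y)$-module
$A_0(\PP)$. This module is free of rank $r$ over a commutative ring, so
they form a basis. Put $z=\tau^l(a_k)$ in (\ref{dual}) and compare the
coefficients of $\tau^l(a_0)$. Since $b_0=1$, we find that
$p_*(u^{-1}\cdot\tau^l(a_k))$ is $1$ for $k=0$ and $0$ for $0<k<r$.

By (K2), we may write $x=\sum_k a_k\cdot p^*(y_k)$ with $y_k\in K_q(Y)$,
and then $p_*(x)=y_0$. The map $\tau^l:K_q(\PP)\ra A_q(\PP)$ is additive
by (T1) or Lemma 3.1(a). Using Proposition 1.1 and (T2), we conclude that
\[p_*(u^{-1}\cdot\tau^l(x))
=\sum_{k=0}^{r-1}p_*(u^{-1}\cdot\tau^l(a_k))\cdot\tau^l(y_k)=\tau^l(y_0).\]

{\bf Proof of Theorem D}. The first assertion is Lemma 3.1(b). Write
$f=p\circ i$ with $p$ as in Proposition 3.2 and $i$ a regular closed
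immersion with conormal sheaf $\cC$. By definition,
$T_f^\vee=[i^*(\gO)]-[\cC]$. Proposition 3.2, Theorem B and the
projection formula give
\[\tau^l(f_*(x))=p_*\left(u^{-1}\cdot i_*(\Theta(\cC)\cdot\tau^l(x))\right)
=f_*\left(\Theta(T_f^\vee)^{-1}\cdot\tau^l(x)\right).\]

{\bf Remark 3.3}. Restriction from $\gS_l$ to $C_l$ commutes with
products and push-forwards. So the same formula holds in
$K_q(C_l,Y)[l^{-1}]/IK_q(C_l,Y)[l^{-1}]$, which is Theorem 4.2 of
\cite{Ko} without its conditions (a), (b), (c). If $l$ is prime, $C_l$
acts freely on the non-empty proper subsets of $\{1,\ldots,l\}$. The
generators of $I$ then become multiples of $[\cO_Y[C_l]]$, and we obtain
the form stated in the introduction of \cite{Ko}.

\section*{\S 4 The K\"unneth Formula and Principal Bundles}

Let $X^n$ be the $n$-fold fibred product over $Y$, with the permutation
action of $\gS_n$ and the projection $f^n:X^n\ra Y$. Replacing $\otimes$
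by $\boxtimes$ in section 1 defines the external operation
$\tau^l_{\rm ext}:K_q(X)\ra K_q(\gS_l,X^l)$. For completeness we prove
the other two formulas of \cite{Ko}. The arguments are shortened versions
of those given there.

{\bf Proposition 4.1} (Theorem A of \cite{Ko}). If $f$ is flat, then
$\tau^l\circ f_*=f^l_*\circ\tau^l_{\rm ext}$ as maps
$K_q(X)\ra K_q(\gS_l,Y)$.

{\bf Proof}. Let $\cA_n\subseteq\cP(\gS_n,X^n)$ be the exact subcategory
of bundles without higher direct images on $Y$. As $f^n$ is flat and
proper, $f^n_*$ is an exact functor $\cA_n\ra\cP(\gS_n,Y)$. By the
K\"unneth isomorphism
$Rf^{m+n}_*(\cF\boxtimes\cG)\cong Rf^m_*(\cF)\otimes^LRf^n_*(\cG)$,
external products and cross products preserve these categories and
commute with direct images. The same holds for the external version of
(\ref{chain}), since that module has a filtration whose quotients are
external products of the bundles $\cF_k/\cF_{k-1}$. By naturality, the
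formula holds on the image of $K_q(\cA_1)\ra K_q(X)$.

This map is bijective by the dual of Quillen's resolution theorem
(\cite{Q}, \S 4), as soon as every vector bundle $\cF$ is a subbundle of
an object of $\cA_1$; note that $R^jf_*=0$ for large $j$. If
$X\subseteq\PP(\cE)$, such an object is
$\cF(m)\otimes f^*({\rm Sym}^m\cE)^\vee$ for large $m$.

{\bf Proposition 4.2} (Theorem C of \cite{Ko}). Let $Y$ be any noetherian
scheme, $G$ a finite group, $H$ and $G'$ subgroups, and $l$ a prime not
dividing the order of $G$. Let $f:X\ra Y$ be a principal $G$-bundle or
the projection $(G/G')\times Y\ra Y$. For all $x\in K_q(H,X)$, we have
\[\tau^l(f_*(x))=f_*(\tau^l(x))\quad\mbox{in}\quad
K_q(C_l\times H,Y)/[\cO_Y[C_l]]\cdot K_q(C_l\times H,Y).\]

{\bf Proof}. Since $f$ is finite and flat, no bundle has higher direct
images. So the first half of the preceding proof, applied to $H$-bundles,
shows that $\tau^l(f_*(x))=f^l_*(\tau^l_{\rm ext}(x))$. The scheme $X^l$
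is the disjoint union of the diagonal and its complement $U$, and the
diagonal contributes $f_*(\tau^l(x))$.

There is a locally constant $(C_l\times H)$-equivariant map from $U$ to a
finite set $S$ on which $C_l$ acts freely. In the second case, $S$ is the
set of non-constant tuples in $(G/G')^l$. In the first case, $S$ is the
set of non-constant tuples in $G^l$ modulo simultaneous left translation,
and $(vg_1,\ldots,vg_l)$ is mapped to $(g_1,\ldots,g_l)$. A class fixed
by $C_l$ would have the form $(g,\gamma g,\ldots,\gamma^{l-1}g)$ with
$\gamma^l=1$, and would thus be constant.

No $H$-orbit has cardinality divisible by $l$, so $C_l$ also acts freely
on $S/H$. Let $U'\subseteq U$ be the preimage of a set of representatives
for this action. Then $U'$ is $H$-stable, and $U$ is the disjoint union
of its $C_l$-translates. Hence the direct image of an equivariant bundle
$\cF$ on $U$ is naturally $\cO_Y[C_l]\otimes f^l_*(\cF|_{U'})$, and the
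contribution of $U$ is a multiple of $[\cO_Y[C_l]]$.

\end{document}
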